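# The Euler characteristic of sutured Floer homology from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Juhász and Rasmussen proved that the Euler characteristic of sutured Floer homology equals the sign-refined Turaev torsion in every Spin$^c$ structure. We give a shorter proof. Weight each intersection point of a Heegaard diagram by its gradient flow line, regarded as a 1-chain modulo boundaries. The determinant of the resulting matrix is the Spin$^c$-graded Euler characteristic, and rescaling its rows and columns gives the matrix that defines the torsion.

## 1. Introduction

Let $(M,\gamma)$ be a balanced sutured manifold, and write $R_\pm=R_\pm(\gamma)$ and $H=H_1(M)$. A *homology orientation* is an orientation of $H_*(M,R_-;\mathbb R)$.

**Theorem** (Friedl–Juhász–Rasmussen [FJR, Theorem 1]). *For every $\mathfrak s\in\mathrm{Spin}^c(M,\gamma)$ and every homology orientation $\omega$,*
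$$T_{(M,\gamma,\omega)}(\mathfrak s)=\chi\big(SFH(M,\gamma,\mathfrak s,\omega)\big).$$

### Previous work

The matching of Floer generators with the terms of a determinant goes back to Ozsváth–Szabó [OS] and Rasmussen [Ra]. The proof in [FJR] builds on it in five stages.

1. Reduce to connected $R_-$ by attaching product handles. This needs a lemma on torsion and two results on $SFH$ ([J1, Lemma 9.13], [J2, Proposition 5.4]).
2. Construct a presentation of $\pi_1(M)$ and express the torsion by Fox calculus.
3. Compare the terms belonging to two generators by tracing cycles in the maximal abelian cover. Together with [J1, Lemma 4.7], this gives the theorem up to a factor in $\pm H$.
4. Remove the ambiguity in $H$ by choosing new lifts adapted to one generator.
5. Fix the sign.

I know of no other proof of the fully refined statement. In related later work, López Neumann [LN] identifies a Heegaard-diagram invariant with the torsion up to $\pm H$, again by Fox calculus. Manion and Rutter [MR] decategorify the bordered sutured theory, working up to sign.

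### What is new

The theorem is not new; the contribution is a simpler proof. We keep the expansion of a determinant, but carry it out in the group ring of *1-chains* modulo boundaries instead of $\mathbb Z[H]$. In this ring the monomial of a generator records its Spin$^c$ structure exactly, so there is no ambiguity to remove. Stages 1–4 are replaced by one matrix factorization, equation (3) below. We need no connectedness reduction for $R_-$, no presentation of $\pi_1$, no Fox calculus and no comparison of two generators.

Section 2 recalls the definitions, and Section 3 is the proof. The definition of $T$ presupposes two facts, (F1) and (F2) below. So that no result of [FJR] is used, Section 4 proves both. There we adapt the description of Euler structures on closed manifolds due to Hutchings–Lee [HL, Hu] and Burghelea–Haller [BH]. It replaces the move-by-move comparison of vector fields in [FJR] by one equation, (6). The sign counts are routine, and those of Section 3 also appear in [FJR].

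Besides the construction of $SFH$ in [J1], we use only standard differential topology. In Section 4 this includes the Euler class and, as in [FJR], Cerf's theorem on handle moves.

## 2. Definitions

We follow the conventions of [FJR], which are based on Turaev's [T1, T2]. Assume that $M$ is connected until the last paragraph of Section 3. The surfaces $R_\pm$ may be disconnected. Both sides of the theorem change sign with $\omega$, so if $H_*(M,R_-;\mathbb R)=0$ we take $\omega$ positive.

### Chains and vector fields

Let $G$ be the group of singular 1-chains of $M$ modulo boundaries of 2-chains. In $G$, concatenation of paths is addition and reversal is negation. The cycles form the subgroup $H$. We write $t^g$ for the element $g$ of the commutative ring $\mathbb Z[G]\supset\mathbb Z[H]$.

Call a vector field *sutured* if it points inward along $R_-$, points outward along $R_+$, and is the gradient of a height function along $\gamma$. The possible boundary values form a contractible space, so we may fix them whenever convenient. Two nowhere-zero sutured fields are *homologous* if, outside a ball, they are homotopic through such fields. The homology classes form the set $\mathrm{Spin}^c(M,\gamma)$.

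For a sutured field $v$ with nondegenerate zeros, let $z(v)=\sum_p\operatorname{ind}_p(v)\,p$ be its signed zero set.

A *handle decomposition* $Z$ builds $M$ from $R_-\times I$ by attaching handles in order of index. Its upward gradient-like field $v$ is sutured and has one zero $p$ in each handle. If $|p|$ denotes the index of that handle, then $z(v)=\sum(-1)^{|p|}p$. An *Euler structure* is an element $\theta\in G$ with $\partial\theta=z(v)$.

> **(F1)** There is an injection $e_Z$ from $\mathrm{Spin}^c(M,\gamma)$ to the set of Euler structures with the following property. Suppose that a nowhere-zero field $w$ agrees with $v$ outside some disjoint interior balls, and that $\theta$ is a chain in these balls with $\partial\theta=z(v)$. Then $e_Z([w])=\theta$.

This is the identification of Spin$^c$ structures with Euler structures used in [FJR]; see Section 4.1.

### Torsion

Let $C$ be a finite complex over a field, with ordered bases $c_i$ of $C_i$ and $h_i$ of $H_i(C)$. Choose sequences $u_i$ in $C_i$ such that $\partial u_i$ is a basis of $\partial C_i$. The torsion of $C$ is
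$$\tau(C)=\prod_i\,[\,\partial u_{i+1},h_i,u_i\,/\,c_i\,]^{(-1)^{i+1}},$$
where $[x/y]$ is the determinant of the matrix expressing the basis $x$ in terms of $y$.

Order and orient the handles of $Z$, and let $C^{\mathbb R}$ be the real handle complex of $(M,R_-)$. Choose homology bases whose concatenation represents $\omega$, and put
$$\varepsilon=(-1)^N\operatorname{sign}\tau(C^{\mathbb R}),\qquad N=\sum_i\eta_i\kappa_i,$$
where $\eta_i=\sum_{j\le i}\dim H_j(C^{\mathbb R})$ and $\kappa_i=\sum_{j\le i}\dim C_j^{\mathbb R}$.

Let $\hat C$ be the relative handle complex of the maximal abelian cover. Fix a base point of $M$ and a lift of it. Choose a path $\ell_p$ from the base point to each zero $p$. These paths determine lifts $\hat p$, which form a $\mathbb Z[H]$-basis of $\hat C$. Since $\chi(M,R_-)=0$, they also determine an Euler structure
$$\theta_\ell=\sum_p(-1)^{|p|}\ell_p .$$

The total ring of fractions $Q(H)$ of $\mathbb Z[H]$ is a finite product of fields $F$. Let $\tau(\hat C,\ell)\in Q(H)$ have $F$-component $\tau(\hat C\otimes F)$ if this complex is acyclic, and $0$ otherwise. Define
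$$\tau(Z,\mathfrak s,\omega)=\varepsilon\; t^{\,e_Z(\mathfrak s)-\theta_\ell}\;\tau(\hat C,\ell).\tag{1}$$

Inserting a loop of class $h$ into $\ell_p$ multiplies both $t^{\theta_\ell}$ and $\tau(\hat C,\ell)$ by $t^{(-1)^{|p|}h}$. Reordering or reorienting the handles changes $\varepsilon$ and $\tau(\hat C,\ell)$ by the same sign. So (1) is independent of these choices. In [FJR] the lifts are chosen to make the middle factor equal to $1$.

> **(F2)** The element $\tau(Z,\mathfrak s,\omega)$ does not depend on $Z$.

Formula (5) below shows that this element lies in $\mathbb Z[H]$. By definition, $T_{(M,\gamma,\omega)}(\mathfrak s)$ is its constant term.

### The Euler characteristic

Take an admissible balanced diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ for $(M,\gamma)$; one exists by [J1]. It gives a handle decomposition $Z$ whose zeros are $a_1,\dots,a_d$ of index 1 and $b_1,\dots,b_d$ of index 2. The $\alpha_i$ are the belt circles and the $\beta_j$ are the attaching circles. Put
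$$r=\dim H_1(M,R_-;\mathbb R)=\dim H_2(M,R_-;\mathbb R).$$

Orient the handles *compatibly with $\omega$*. This means that the bases $(c_1,c_2)$ and $(h_1,\partial u_2,h_2,u_2)$ orient $C^{\mathbb R}$ in the same way. The curves inherit orientations, for which the intersection sign $m(x)$ at $x\in\alpha_i\cap\beta_j$ is the sign with which $\beta_j$ runs over the $i$-th 1-handle at $x$. Let $\lambda_x$ be the flow line from $a_i$ to $b_j$ through $x$.

A *generator* $\mathbf x\in\mathbb T_\alpha\cap\mathbb T_\beta$ consists of a permutation $\sigma\in S_d$ and points $x_i\in\alpha_i\cap\beta_{\sigma(i)}$. Put $\lambda_{\mathbf x}=\sum_i\lambda_{x_i}$. The Spin$^c$ structure $\mathfrak s(\mathbf x)$ is represented by a nowhere-zero field that agrees with $v$ outside ball neighbourhoods of the $d$ disjoint arcs $\lambda_{x_i}$ [J1, Definition 4.5].

Give $\mathrm{Sym}^d(\Sigma)$ the product orientation multiplied by $(-1)^{d(d-1)/2}$. Let $m(\mathbf x)$ be the intersection sign of $\mathbb T_\alpha$ and $\mathbb T_\beta$ at $\mathbf x$. The group $SFH(M,\gamma,\mathfrak s,\omega)$ is the homology of a complex freely generated by the $\mathbf x$ with $\mathfrak s(\mathbf x)=\mathfrak s$, whose $\mathbb Z/2$-grading is given by the sign $(-1)^rm(\mathbf x)$. Thus
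$$\chi\big(SFH(M,\gamma,\mathfrak s,\omega)\big)=(-1)^r\sum_{\mathfrak s(\mathbf x)=\mathfrak s}m(\mathbf x).\tag{2}$$

## 3. Proof of the theorem

We compute (1) for the decomposition $Z$ given by the diagram. Write $e=e_Z$, and define a $d\times d$ matrix $U$ over $\mathbb Z[G]$ by
$$U_{ij}=\sum_{x\in\alpha_i\cap\beta_j}m(x)\,t^{-\lambda_x}.$$

**Rescaling $U$ gives the torsion.** The complex $\hat C$ consists of a single map, $\partial\hat b_j=\sum_iD_{ij}\hat a_i$. Over a field it is acyclic exactly when the image of $\det D$ is nonzero, and that image is then its torsion. Hence $\tau(\hat C,\ell)=\det D$.

Each $x\in\alpha_i\cap\beta_j$ contributes $m(x)\,t^h\hat a_i$ to $\partial\hat b_j$, where $t^h\hat a_i$ is the lift of $a_i$ reached from $\hat b_j$ by following $\lambda_x$ backwards. So $h$ is the class of the loop $\ell_{b_j}-\lambda_x-\ell_{a_i}$. In other words,
$$D_{ij}=t^{-\ell_{a_i}}\;U_{ij}\;t^{\ell_{b_j}}.\tag{3}$$
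Therefore $\det D=t^{\theta_\ell}\det U$, and (1) becomes
$$\tau(Z,\mathfrak s,\omega)=\varepsilon\,t^{e(\mathfrak s)}\det U.$$

**Expanding $\det U$ gives the generators.** A term in the expansion is a choice of a permutation $\sigma$ and of points $x_i\in\alpha_i\cap\beta_{\sigma(i)}$, that is, a generator $\mathbf x$. Its exponent is $-\lambda_{\mathbf x}$. By (F1) and the definition of $\mathfrak s(\mathbf x)$, we have $\lambda_{\mathbf x}=e(\mathfrak s(\mathbf x))$.

Its coefficient is $\operatorname{sgn}(\sigma)\prod_im(x_i)$. This equals $m(\mathbf x)$, because reordering the tangent vectors of $\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d$ as $\alpha_1,\beta_{\sigma(1)},\dots,\alpha_d,\beta_{\sigma(d)}$ has sign $\operatorname{sgn}(\sigma)(-1)^{d(d-1)/2}$. Hence
$$\det U=\sum_{\mathbf x}m(\mathbf x)\,t^{-e(\mathfrak s(\mathbf x))}.\tag{4}$$

**The sign.** We have $\kappa_0=0$, $\kappa_1=d$, $\kappa_2=\kappa_3=2d$ and $\eta_1=r$, so $N\equiv rd\pmod 2$. The torsion of $C^{\mathbb R}$ uses the basis $(\partial u_2,h_1,h_2,u_2)$. It differs from the compatible basis by exchanging blocks of lengths $d-r$ and $r$. So $\varepsilon=(-1)^{rd+r(d-r)}=(-1)^r$.

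Combining the three computations gives
$$\tau(Z,\mathfrak s,\omega)=(-1)^r\sum_{\mathbf x}m(\mathbf x)\;t^{\,e(\mathfrak s)-e(\mathfrak s(\mathbf x))}.\tag{5}$$
Since $e$ is injective, the constant term of (5) is the right side of (2). This proves the theorem for connected $M$. The case $d=0$ is included, with one empty generator and $\det U=1$.

For disconnected $M$, the function $T$ is by definition the product of the functions of the components. Here $\omega$ is assembled from homology orientations of the components by concatenating their bases of $H_1$ and then, in the same order, their bases of $H_2$. Compatible handle bases then concatenate to a compatible basis, since the same shuffle occurs in degrees 1 and 2. Generators and Spin$^c$ structures are tuples, $r$ is additive, and $m(\mathbf x)=\operatorname{sgn}(\sigma)\prod m(x_i)$ is multiplicative. So (2) is also a product over the components. ∎

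## 4. The torsion is well defined

### 4.1. Proof of (F1)

For closed manifolds, the following construction is in [HL, §2.2] and [BH, §2.2].

**Lemma.** *To any two sutured fields $v,v'$ with nondegenerate zeros one can assign $c(v,v')\in G$ so that:*

(a) *$\partial c(v,v')=z(v')-z(v)$ and $c(v,v')+c(v',v'')=c(v,v'')$.*

(b) *If $v=v'$ outside some disjoint balls, then any chain in these balls with boundary $z(v')-z(v)$ represents $c(v,v')$.*

(c) *Nowhere-zero fields $w,w'$ are homologous if and only if $c(w,w')=0$.*

*Proof.* Take a generic homotopy from $v$ to $v'$ through sutured fields. Its zero set is a compact oriented 1-manifold in $I\times\operatorname{Int}M$ with boundary $z(v')-z(v)$. Let $c(v,v')$ be its projection to $M$. The space of sutured fields is contractible, so any two such homotopies are joined by a generic two-parameter family. The zero set of this family projects to a 2-chain, which shows that $c(v,v')$ is well defined in $G$.

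Concatenating homotopies gives (a). For (b), use a homotopy that is constant outside the balls, and note that a 1-cycle in a ball bounds.

In (c), the zero set is Poincaré dual to the relative Euler class of the pulled-back tangent bundle, which lies in
$$H^3\big(I\times M,\partial(I\times M)\big)\cong H^2(M,\partial M).$$
The Euler class is the primary obstruction to a nowhere-zero section [MS, §12]. So it vanishes exactly when $w$ and $w'$ are homotopic rel boundary through nowhere-zero fields over the 2-skeleton. For a cell structure with one 3-cell, this says that they are homologous. ∎

Define $e_Z([w])=c(w,v)$. By (a) this is an Euler structure, and $c(w,v)-c(w',v)=c(w,w')$. By (c), the map $e_Z$ is therefore well defined and injective. The property in (F1) is (b). ∎

**Agreement with [FJR].** Suppose that $Z$ has at least one handle. By general position, every Euler structure $\theta$ is represented by disjoint embedded arcs, each joining two zeros of opposite sign. In [FJR], a Spin$^c$ structure $s_Z(\theta)$ is defined by making $v$ nowhere zero in balls around these arcs, and $T$ is defined using $s_Z^{-1}$. By (F1), $e_Z(s_Z(\theta))=\theta$. As $e_Z$ is injective, $e_Z=s_Z^{-1}$. If $Z$ has no handles and $\omega$ is positive, both definitions make $T$ the indicator function of $[v]$.

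### 4.2. Proof of (F2)

By Cerf's theorem ([Ce]; see [GS, Theorem 4.2.12]), any two handle decompositions are related by a finite sequence of isotopies, handle slides, and births or deaths of cancelling pairs. A death is a birth read backwards. The moves have the following standard descriptions; see [La] for their effect on the complex.

- In an isotopy or a slide, $v$ moves through sutured fields with nondegenerate zeros. Carry the lifts and orientations along. The based complex $\hat C$ changes at most by an *elementary* change of basis $\hat p\mapsto\hat p\pm t^h\hat q$, with $q\neq p$.
- A birth changes $v$ only in a ball containing no zeros. It creates zeros $p,q$ of indices $k,k+1$, joined by a single flow line $\lambda$ in that ball. Take lifts joined by a lift of $\lambda$, suitably oriented. Up to elementary changes of basis, $\hat C$ acquires a direct summand with basis $\hat p,\hat q$ and $\partial\hat q=\hat p$.

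The same holds for $C^{\mathbb R}$, compatibly with the identification of its homology with $H_*(M,R_-;\mathbb R)$.

Let $Z'$, with field $v'$, be obtained from $Z$ by one move. Choose paths $\ell'$ that give the lifts just described. For an isotopy or a slide, extend each $\ell_p$ by the track of $p$. For a birth, keep the old paths and let $\ell'_q$ be $\ell'_p$ followed by $\lambda$. In both cases
$$\theta_{\ell'}-\theta_\ell=c(v,v')=e_{Z'}(\mathfrak s)-e_Z(\mathfrak s).\tag{6}$$
For an isotopy or a slide, the first equality is the definition of $c$. For a birth it follows from (b), since the left side is $(-1)^{k+1}\lambda$. The second equality is (a). Thus the middle factor of (1) is unchanged.

Elementary changes of basis have determinant 1, so it remains to consider the summand added by a birth. Put its lower generator first in $c_k$. Put its upper generator last in $c_{k+1}$ and first in $u_{k+1}$. Over any field, this multiplies the torsion by $(-1)^n$, where $n$ is the rank of the old map $C_{k+1}\to C_k$.

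Counting dimensions gives $n\equiv\kappa_k\pmod 2$ when $\hat C\otimes F$ is acyclic, and $n\equiv\kappa_k+\eta_k\pmod 2$ for $C^{\mathbb R}$. Only $\kappa_k$ changes parity in the birth, so $N$ changes by $\eta_k$ modulo 2. Hence $\varepsilon$ and $\tau(\hat C,\ell)$ are both multiplied by $(-1)^{\kappa_k}$, and (1) is unchanged. ∎

**Remark.** We never assumed that the right side of (2) is independent of the diagram. That fact, which [FJR] prove separately using a theorem of Perutz, now follows from (5) and (F2).
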